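\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=\alph*)}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hil}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\CL}{\mathcal L}
\newcommand{\CR}{\mathcal R}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Rl}{\mathbb R}
\newcommand{\Cl}{\mathbb C}
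\newcommand{\Nl}{\mathbb N}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\omh}{\hat\omega}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\vot}{\mathbin{\bar\otimes}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Mass Gap and the Split Property for Wedges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The split property for wedges is a strong form of statistical independence that is expected of massive quantum field theories in two spacetime dimensions, but has been established only in particular models. In this article, it is derived from a mass gap and an energy nuclearity condition for bounded regions, which expresses that the free energy is extensive and that no entropy density remains at zero temperature. The property is obtained at large distances in general, and at all distances for Haag dual nets. In the latter case, it follows that there are no non-trivial DHR sectors. The proof rests on a contraction estimate for inclusions of standard subspaces that can be iterated along arbitrarily long chains of inclusions.
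\end{abstract}

\maketitle

\section{Introduction}

The split property is the form in which the independence of separated subsystems survives in relativistic quantum field theory \cite{Buc74,DL84}. An inclusion $\N\subset\M$ of von Neumann algebras is called split if a type I factor lies between the two, so that $\N$ and $\M'$ act on different factors of a tensor product. For the algebras $\A(O)$ of bounded regions, the origin of this property is well understood. Buchholz and Wichmann \cite{BW86} proposed to use the nuclear norm of
\begin{align}\label{eq:introTheta}
\A(O)\ni x\longmapsto e^{-\beta P}x\Om,
\end{align}
where $P$ is the Hamiltonian and $\Om$ the vacuum, as a substitute for the partition function of $O$. Thermodynamically reasonable bounds on this quantity imply the split property for double cones \cite{BDF87}.

In two spacetime dimensions, one can ask for much more. Let $\CR(a)$ be the algebra of the wedge $\{x\in\Rl^2: x_1>a+|x_0|\}$. The {\em split property for wedges} demands that the inclusions
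\begin{align}\label{eq:introWedge}
\CR(d)\subset\CR(0),\qquad d>0,
\end{align}
be split. M\"uger \cite{Mug98} put this forward as a general feature of well-behaved massive theories. He showed that, together with Haag duality, it implies strong additivity and rules out superselection sectors of Doplicher--Haag--Roberts (DHR) type. It is also the basis of the construction of local observables from wedge algebras \cite{BL04}.

The property is known for free massive fields \cite{Mug98,BL04}, and for large $d$ in a class of integrable models \cite{Lec08,AL17}. These proofs use the explicit form of the models. The criterion of Buchholz and Wichmann cannot be applied to \eqref{eq:introWedge}, because \eqref{eq:introTheta} is not even compact when $O$ is a wedge. Modular nuclearity \cite{BDL90} is a sufficient condition, and its stronger versions control entanglement measures \cite{PW21}, but it is itself an assumption on the wedge algebras. The estimates of Hollands and Sanders \cite{HS18} that combine energy nuclearity with a mass gap require one of the two regions to be bounded. To our knowledge, it has remained open whether the split property for wedges follows from a mass gap and phase space conditions on bounded regions.

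For quantum spin chains, the corresponding question was answered by Matsui \cite{Mat13} on the basis of Hastings' area law \cite{Has07}, and Brand\~ao and Horodecki \cite{BH15} derived an area law from the decay of correlations alone. These arguments start from a decomposition of the system into finite-dimensional sites, which a quantum field theory does not provide.

\medskip

In this paper, we give a positive answer for local nets. We assume a mass gap, the Buchholz--Wichmann bound on \eqref{eq:introTheta}, which is exponential in the length of $O$, and that the rate of this exponential growth tends to zero as $\beta\to\infty$. The last assumption is a version of the third law of thermodynamics. We then prove that \eqref{eq:introWedge} is split for large $d$, and for all $d>0$ if the net is Haag dual. Moreover, the mutual information of two distant half-lines is finite and decays exponentially with their distance (Theorem~\ref{thm:main}). No fields, energy density, or Lorentz covariance are assumed.

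Our approach follows Correa da Silva and Lechner \cite{CL25}, who study inclusions $K\subset H$ of standard subspaces separately from any underlying algebras. In particular, they relate the operator $\Delta_H^{1/4}|_K$ to the deviation of the polarizer of $H$ from $-i$, and to the correlations between $K$ and $H'$ \cite[Sect.~3.3]{CL25}. They are concerned with compactness of this operator. We use that a mass gap makes it small, in a norm that behaves well under composition of inclusions. The resulting control of correlations among arbitrarily many regions allows us to convert the extensivity of the nuclearity bound into estimates that are independent of the volume.

\medskip

In Section~\ref{sec:nets}, we state our assumptions and collect some tools. Section~\ref{sec:gap} contains the contraction estimate for inclusions of standard subspaces and two consequences for commuting algebras. In Section~\ref{sec:nuclearity}, energy nuclearity is used to show that a large double cone can carry only a small density of long range correlations.

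These results are combined in Section~\ref{sec:shells}. We consider the relative commutants of concentric double cone algebras, and find by a covering argument a radius near which they are weakly correlated on all scales. An induction from large to small scales then decouples the inside of the double cone of this radius from its outside, with a collar whose width does not depend on the radius. In Section~\ref{sec:wedges}, we pass to wedges, prove the main theorem, and discuss its consequences and hypotheses.

\section{Local Nets and Their Standard Subspaces}\label{sec:nets}

Throughout, $\Hil$ is a separable complex Hilbert space of dimension larger than one, with scalar product linear in the second entry.

\subsection{Standard Subspaces}

We use the notation of \cite{CL25} and refer to \cite{Lon08} for background. The symplectic complement of a closed real subspace $H\subset\Hil$ is $H'=\{v:\Im\langle v,h\rangle=0\text{ for all }h\in H\}$. Its polarizer is $D_H=-E_Hi|_H$, where $E_H$ is the real orthogonal projection onto $H$. If $H$ is standard, that is, $H\cap iH=\{0\}$ and $\Cl[H]=H+iH$ is dense, then $S_H=J_H\Delta_H^{1/2}$ denotes the involution $h_1+ih_2\mapsto h_1-ih_2$, and we write
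\begin{align}
|\xi|_H:=\|\Delta_H^{1/4}\xi\|,\qquad \xi\in\Cl[H].
\end{align}
A von Neumann algebra $\M$ and a vector $\Om$ define the real subspace $H(\M)=\overline{\M_{\rm sa}\Om}$. It satisfies $H(\M')\subset H(\M)'$, and it is standard if $\Om$ is cyclic and separating.

The following lemma is a form of the Heinz inequality.

\begin{lemma}\label{lem:heinz}
Let $K,H$ be standard subspaces and $T,\tilde T$ bounded operators with $\tilde TS_K\subset S_HT$. Then
\begin{align*}
|T\xi|_H\leq\|T\|^{1/2}\|\tilde T\|^{1/2}|\xi|_K,\qquad\xi\in\Cl[K].
\end{align*}
In particular, $TK\subset H$ implies $|T\xi|_H\leq\|T\|\,|\xi|_K$.
\end{lemma}
\begin{proof}
Let $\zeta$ and $\xi$ have compact spectral supports for $\log\Delta_H$ and $\log\Delta_K$, respectively. The function $z\mapsto\langle\Delta_H^{\bar z}\zeta,T\Delta_K^{-z}\xi\rangle$ is bounded by $\|T\|\|\zeta\|\|\xi\|$ on $\Re z=0$. Since $\Delta_H^{1/2}T\Delta_K^{-1/2}\subset J_H\tilde TJ_K$, it is bounded by $\|\tilde T\|\|\zeta\|\|\xi\|$ on $\Re z=\frac12$. The three lines theorem at $z=\frac14$ and approximation give the claim. If $TK\subset H$, we may take $\tilde T=T$.
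\end{proof}

\subsection{Massive Nets and Nuclearity}

Let $W_R=\{x\in\Rl^2:x_1>|x_0|\}$. A double cone is a non-empty set of the form $(W_R+x)\cap(-W_R+y)$, and $O(a,b)$ is the double cone with base $\{0\}\times(a,b)$.

\begin{definition}\label{def:net}
A {\em massive net} consists of von Neumann algebras $\A(O)$ on $\Hil$, indexed by double cones, a strongly continuous unitary representation of $\Rl^2$, and an invariant unit vector $\Om$, such that:
\begin{enumerate}
\item The net is isotonous and translation covariant, and the algebras of spacelike separated double cones commute.
\item $\Om$ is cyclic (hence separating) for every $\A(O)$.
\item For some $m>0$, the energy-momentum spectrum on $\Om^\perp$ is contained in $\{p:p_0\geq(p_1^2+m^2)^{1/2}\}$.
\end{enumerate}
\end{definition}

We write $U(t)=e^{itP}$ for the time translations, $\alpha_t=\operatorname{Ad}U(t)$, $\om=\langle\Om,\,\cdot\,\Om\rangle$, and $Q$ for the projection onto $\Om^\perp$. The wedge algebras
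\begin{align*}
\CR(a):=\bigvee_{b>a}\A(O(a,b)),\qquad \CL(b):=\bigvee_{a<b}\A(O(a,b))
\end{align*}
of a massive net are factors of type III${}_1$ \cite{Dri75,Lon79}. The net is called {\em Haag dual} if $\A(O(a,b))=\CL(a)'\cap\CR(b)'$ for all $a<b$.

Most of our analysis concerns the concentric algebras and their relative commutants,
\begin{align}
\M_r:=\A(O(-r,r)),\qquad \B[a,b]:=\M_a'\cap\M_b,\quad 0<a<b.
\end{align}
We call $\B[a,b]$ a {\em shell}. It contains $\A(O(a,b))$ and $\A(O(-b,-a))$, so $\Om$ is cyclic for it, but it may be much larger than the algebra generated by these two. Covariance gives
\begin{align}\label{eq:speed}
\alpha_t(\M_r)\subset\M_{r+|t|},\qquad \alpha_t(\M_{r+|t|}')\subset\M_r',
\end{align}
and hence $\alpha_t(\B[a,b])\subset\B[a-|t|,b+|t|]$ for $|t|<a$.

The nuclear norm $\|T\|_1$ of a linear map $T:\M\to\Hil$ is the infimum of $\sum_i\|\varphi_i\|\|\xi_i\|$ over all representations $T=\sum_i\varphi_i(\,\cdot\,)\xi_i$ with $\varphi_i\in\M^*$, $\xi_i\in\Hil$.

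\begin{definition}\label{def:nuclear}
A massive net is {\em extensively nuclear} if the maps $\Theta_{\beta,r}:\M_r\to\Hil$, $x\mapsto e^{-\beta P}x\Om$, have the following two properties.
\begin{enumerate}
\item[\rm(N1)] There are $c,n,r_0,\beta_0>0$ such that $\|\Theta_{\beta,r}\|_1\leq\exp(c\,r\beta^{-n})$ for $r\geq r_0$ and $0<\beta\leq\beta_0$.
\item[\rm(N2)] $\lim\limits_{\beta\to\infty}\,\limsup\limits_{r\to\infty}\,r^{-1}\log\|\Theta_{\beta,r}\|_1=0$.
\end{enumerate}
\end{definition}

Condition (N1) is the condition of \cite{BW86} for one space dimension. If $\|\Theta_{\beta,r}\|_1$ is read as a partition function, (N2) says that the entropy density vanishes at zero temperature. Both follow from a bound of Stefan--Boltzmann type, $\|\Theta_{\beta,r}\|_1\leq e^{cr/\beta}$ for $r\geq r_0$ and $\beta\leq r$.

\subsection{Pairs of Commuting Algebras}

We call a pair $(\X,\Y)$ of commuting von Neumann algebras on $\Hil$ {\em normal} if $x\ot y\mapsto\om(xy)$ extends to a normal state $\omh$ on $\X\vot\Y$. If in addition $\Om$ is cyclic for $\X$, the GNS construction shows that
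\begin{align}\label{eq:pi}
\pi(x\ot y):=xy
\end{align}
extends to a normal representation of $\X\vot\Y$ on $\Hil$.

We compare $\omh$ with the product state $\sigma:=\om\ot\om$ by means of
\begin{align*}
\eta(\X,\Y)&:=\|\omh-\sigma\|,\\
\delta_q(\X,\Y)&:=\|(\omh-e^q\sigma)_+\|=\sup_{0\leq z\leq1}\big(\omh(z)-e^q\sigma(z)\big),\qquad q\geq0.
\end{align*}
Both quantities decrease when $\X$ and $\Y$ are replaced by subalgebras, and $\eta=2\delta_0$. The support projection $p$ of $(\omh-e^q\sigma)_+$ attains the supremum and therefore satisfies
\begin{align}\label{eq:test}
\omh(p)\geq\delta_q(\X,\Y),\qquad\sigma(p)\leq e^{-q}.
\end{align}

Part a) of the next lemma is a von Neumann algebraic version of a smoothing argument from quantum information theory \cite{DR09}.

\begin{lemma}\label{lem:smoothing}
Let $(\X,\Y)$ be a normal pair.
\begin{enumerate}
\item There is a positive normal functional $\psi\leq e^q\sigma$ with $\|\omh-\psi\|\leq2\,\delta_q(\X,\Y)^{1/2}$.
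\item Let $\varphi_1,\varphi_2$ be normal states on $\X,\Y$ and $A,B\geq0$ such that $\omh(z)\leq A\,(\varphi_1\ot\varphi_2)(z)+B$ for all $0\leq z\leq1$. Then
\begin{align*}
\omh(z)\leq2A\la^2\sigma(z)+2B+8/\la,\qquad 0\leq z\leq1,\quad\la>0.
\end{align*}
\end{enumerate}
\end{lemma}
\begin{proof}
Given positive normal functionals $\rho_1,\rho_2$ on a von Neumann algebra, Sakai's Radon--Nikodym theorem \cite[Sect.~1.24]{Sak71} provides an element $0\leq a\leq1$ of that algebra with $\rho_1=(\rho_1+\rho_2)(a\,\cdot\,a)$. Since $(1-a)^2\leq1-a^2$, it satisfies $(\rho_1+\rho_2)((1-a)^2)\leq\|\rho_2\|$.

a) Take $\rho_1=e^q\sigma$ and $\rho_2=(\omh-e^q\sigma)_+$, so that $\omh\leq\rho_1+\rho_2$. Then $\psi:=\omh(a\,\cdot\,a)\leq\rho_1$, and $\|\omh-\psi\|\leq2\,\omh((1-a)^2)^{1/2}\leq2\|\rho_2\|^{1/2}$.

b) Taking $\rho_1=\om$ and $\rho_2=\varphi_i/\la$, we obtain positive contractions $a_1\in\X$, $a_2\in\Y$ with $\varphi_i(a_i\,\cdot\,a_i)\leq\la\om$ and $\om((1-a_i)^2)\leq1/\la$. For $a=a_1\ot a_2$, this gives $(\varphi_1\ot\varphi_2)(aza)\leq\la^2\sigma(z)$ and $\omh((1-a)^2)\leq4/\la$. The claim follows from $z\leq2aza+2(1-a)^2$.
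\end{proof}

\section{Inclusions and the Mass Gap}\label{sec:gap}

From now on, we fix an extensively nuclear massive net and a number $\gamma$ with $\frac n{n+1}<\gamma<1$. Nuclearity will not be used in the present section.

\subsection{The Polarizer and a Contraction Estimate}

We need approximations of a step function whose Fourier transforms have compact support. Choose an even probability density on $[-1,1]$ whose Fourier transform $g$ satisfies $|g(u)|\leq e^{-|u|^\gamma}$ for $|u|\geq u_0$. For example, $g(u)=\prod_j\sin(a_ju)/(a_ju)$ has this property if $\sum_ja_j=1$ and $a_j$ is proportional to $j^{-1/\gamma'}$, with $\gamma<\gamma'<1$. We take $u_0\geq1$ so large that $\int_{u_0}^\infty e^{-u^\gamma}du\leq1$, and define for $N\in\Nl$, $\tau>0$
\begin{align}
F_{N,\tau}(E):=\int_{\tau E/2N}^\infty g(u)^{2N}du\;\Big/\int_{\Rl}g(u)^{2N}du.
\end{align}
This is a decreasing function with values in $[0,1]$. From $g(u)\geq1-u^2/2$ we see that the denominator is at least $N^{-1/2}$. For $v\geq u_0$, we have $\int_v^\infty g^{2N}\leq e^{-Nv^\gamma}e^{-(N-1)}$. Hence
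\begin{align}\label{eq:Fdecay}
F_{N,\tau}(E)\leq\exp\big(-N(\tau E/2N)^\gamma\big)\qquad\text{if }\ \tau E/2N\geq u_0.
\end{align}
For $N=\lfloor m\tau/2u_0\rfloor\geq1$, we abbreviate $F_\tau:=F_{N,\tau}$. Then $F_\tau(m)\leq e^{-N}$. So with $\mu:=m/5u_0$, there is $\tau_0>0$ such that
\begin{align}\label{eq:mu}
2F_\tau(m)\leq2F_\tau(m)^{1/2}\leq e^{-\mu\tau},\qquad\tau\geq\tau_0.
\end{align}

The following lemma holds for any unitary group $U(t)=e^{itP}$. It is a real subspace formulation of the method behind Fredenhagen's cluster theorem \cite{Fre85} and the proof of the split property in \cite{BDF87}.

\begin{lemma}\label{lem:G}
Let $K,H$ be closed real subspaces with $U(t)K\subset H$ for $|t|\leq\tau$, and let $F=F_{N,\tau}$. Then $G:=i(1-2F(P))$ maps $K$ into $H$, and
\begin{align}\label{eq:correlation}
\langle h',k\rangle=2\Re\langle h',F(P)k\rangle,\qquad h'\in H',\ k\in K.
\end{align}
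\end{lemma}
\begin{proof}
The even probability density $-F'$ has a real, smooth Fourier transform $f$, supported in $[-\tau,\tau]$. By Fourier inversion,
\begin{align*}
1-2F(E)=\lim_{\eps\searrow0}\frac2\pi\int_\eps^\tau f(t)\,\frac{\sin Et}t\,dt,
\end{align*}
and the integrals are bounded uniformly in $E$ and $\eps$. Therefore $G$ is the strong limit of the operators $\frac1\pi\int_\eps^\tau f(t)(U(t)-U(-t))\frac{dt}t$, which map $K$ into $H$. The two equations $\Im\langle h',k\rangle=0$ and $\Im\langle h',Gk\rangle=0$ now yield \eqref{eq:correlation}.
\end{proof}

In terms of the polarizer, the lemma gives $\|(D_H+i)k\|=\operatorname{dist}(ik,H)\leq2\|F(P)k\|$. Above a spectral gap, $D_H$ is thus exponentially close to $-i$ on $K$. We need a version of this statement that can be iterated, namely a bound on the operator $\Delta_H^{1/4}\Delta_K^{-1/4}$ known from \cite{BDL07}.

\begin{proposition}\label{prop:contraction}
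Let $K,H$ be standard subspaces with $\Om\in K\cap H'$ and $U(t)K\subset H$ for $|t|\leq\tau$, where $\tau\geq\tau_0$. Then
\begin{align}
|Q\xi|_H\leq e^{-\mu\tau}|\xi|_K,\qquad\xi\in\Cl[K].
\end{align}
\end{proposition}
\begin{proof}
As $\langle\Om,k\rangle$ is real for $k\in K$, we have $QK\subset K$. Let $G$ be as in Lemma~\ref{lem:G}, with $F=F_\tau$. Both $Q$ and $GQ$ map $K$ into $H$, so the operators $T_\pm:=\frac12(1\pm iG)Q$ satisfy $T_\mp S_K\subset S_HT_\pm$. Explicitly, $T_+=F(P)Q$ and $T_-=(1-F(P))Q$, which shows $\|T_+\|\leq F(m)$ and $\|T_-\|\leq1$. Lemma~\ref{lem:heinz} gives $|T_\pm\xi|_H\leq F(m)^{1/2}|\xi|_K$. Since $Q=T_++T_-$, the claim follows from \eqref{eq:mu}.
\end{proof}

\subsection{Iterated Inclusions}

The usual cluster estimate has an additive error, which is useless for a product of many projections because the expectation value itself is exponentially small. Proposition~\ref{prop:contraction} yields a multiplicative error. The argument resembles the estimates for random walks on expander graphs in \cite{AFWZ95}.

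\begin{proposition}\label{prop:products}
For $j=1,\ldots,k$, let $p_j\in\B[a_j,b_j]$ be projections and $\tau_j\geq\tau_0$ numbers such that the intervals $[a_j-\tau_j,b_j+\tau_j]\subset(0,\infty)$ are pairwise disjoint.
\begin{enumerate}
\item $\om(p_1\cdots p_k)\leq\prod_j\big(\om(p_j)+2e^{-\mu\tau_j}\big)$.
\item If $\om(p_j)\geq3e^{-\mu\tau_j}$ for all $j$, then $\om(p_1\cdots p_k)\geq\prod_j\frac23\,\om(p_j)$.
\end{enumerate}
The same holds for the algebras $\M_r\vot\M_r$, their shells, and the state $\sigma$.
\end{proposition}
\begin{proof}
The projections commute, so we may order the intervals from left to right. Write $H_r=H(\M_r)$, $|\cdot|_r=|\cdot|_{H_r}$, $w_j=\om(p_j)$, $\eps_j=e^{-\mu\tau_j}$, and
\begin{align*}
\xi_j:=p_j\cdots p_1\Om,\qquad x_j:=\langle\Om,\xi_j\rangle\geq0,\qquad y_j:=|Q\xi_j|_{b_j+\tau_j},
\end{align*}
with $\xi_0=\Om$, $x_0=1$, $y_0=0$. By \eqref{eq:speed} and Proposition~\ref{prop:contraction}, $|Q\xi_{j-1}|_{a_j}\leq\eps_jy_{j-1}$. Since $p_j$ is a selfadjoint element of $\M_{a_j}'\cap\M_{b_j}$, it maps $H_{a_j}$ into $H_{b_j}$. So Lemma~\ref{lem:heinz} gives
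\begin{align*}
|p_j\Om|_{b_j}\leq1,\qquad|p_jQ\xi_{j-1}|_{b_j}\leq\eps_jy_{j-1}.
\end{align*}
Now consider $\xi_j=x_{j-1}p_j\Om+p_jQ\xi_{j-1}$. We take the scalar product with $\Om$, which is fixed by all modular operators involved, and we apply Proposition~\ref{prop:contraction} to $H_{b_j}\subset H_{b_j+\tau_j}$. This yields
\begin{align*}
|x_j-w_jx_{j-1}|\leq\eps_jy_{j-1},\qquad y_j\leq\eps_j(x_{j-1}+y_{j-1}).
\end{align*}
Hence $\max\{x_j,y_j\}\leq(w_j+2\eps_j)\max\{x_{j-1},y_{j-1}\}$, which proves a). If $w_j\geq3\eps_j$ and $y_{j-1}\leq x_{j-1}$, then
\begin{align*}
x_j\geq\tfrac23w_jx_{j-1}\geq2\eps_jx_{j-1}\geq y_j,
\end{align*}
and b) follows by induction.

We have only used \eqref{eq:speed}, standardness of $\Om$, and $P\geq m$ on $\Om^\perp$. These properties are shared by $\M_r\vot\M_r$, $U\ot U$, and $\Om\ot\Om$.
\end{proof}

\subsection{Decoupling}

If $\omh$ is approximately dominated by a multiple of $\sigma$, then it becomes close to $\sigma$ when the separation is increased.

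\begin{proposition}\label{prop:decoupling}
Let $(\X,\Y)$ be a normal pair and $\Y_0$ a von Neumann algebra with $\alpha_t(\Y_0)\subset\Y$ for $|t|\leq\tau$, where $\tau\geq\tau_0$. Then
\begin{align}
\eta(\X,\Y_0)\leq4\,\delta_q(\X,\Y)^{1/2}+e^{q-\mu\tau},\qquad q\geq0.
\end{align}
\end{proposition}
\begin{proof}
Let $z\in\X\vot\Y_0$ be selfadjoint with $\|z\|\leq1$, and put $z_0:=z-(\id\ot\om)(z)\ot1$. Then $\|z_0\|\leq2$ and $\omh(z_0)=(\omh-\sigma)(z)$. The vector $k:=z_0(\Om\ot\Om)=(1\ot Q)z(\Om\ot\Om)$ has norm at most one.

The functional $\psi$ of Lemma~\ref{lem:smoothing}~a) has the form $\psi=\langle h',\,\cdot\,(\Om\ot\Om)\rangle$, where $h'=c'(\Om\ot\Om)$ for some $c'\in(\X\vot\Y)'$ with $0\leq c'\leq e^q$. We apply Lemma~\ref{lem:G} to the group $1\ot U(t)$ and the real subspaces generated from $\Om\ot\Om$ by $\X\vot\Y_0$ and $\X\vot\Y$. It gives
\begin{align*}
|\psi(z_0)|=|\langle h',k\rangle|\leq2e^qF_\tau(m)\leq e^{q-\mu\tau}.
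\end{align*}
Together with $|(\omh-\psi)(z_0)|\leq4\,\delta_q(\X,\Y)^{1/2}$, this proves the claim.
\end{proof}

\section{Inclusions and Energy Nuclearity}\label{sec:nuclearity}

We next estimate the correlations of an arbitrary subalgebra of a large double cone algebra $\M_R$. The qualitative statements a) below are contained in \cite{BDF87}. To obtain bounds that are extensive in $R$, we let the energy cutoff depend on $R$, and consider
\begin{align*}
T_{R,s}:\M_R\to\Hil,\qquad T_{R,s}(x):=F_{R,s}(P)x\Om,\qquad R\in\Nl,\ s>0.
\end{align*}

\begin{lemma}\label{lem:nuclear}
\leavevmode
\begin{enumerate}
\item $T_{R,s}$ is nuclear for all $s>0$ and $R\geq r_0$.
\item For every $\eps>0$ there is $s>0$ such that $\|T_{R,s}\|_1<e^{\eps R}$ for all large $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $\eps>0$, (N2) provides $\beta_1\geq\beta_0$ with $\|\Theta_{\beta_1,R}\|_1\leq e^{\eps R/4}$ for large $R$. Let $v:=\min\{1,\eps/4\beta_1\}$, and let $\Pi_j$, $j\geq0$, be the spectral projection of $P$ for the interval $[jvR,(j+1)vR)$. For every $\beta>0$,
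\begin{align*}
\|\Pi_jT_{R,s}\|_1\leq F_{R,s}(jvR)\,e^{\beta(j+1)vR}\,\|\Theta_{\beta,R}\|_1.
\end{align*}
For $j=0$ we take $\beta=\beta_1$ and get a finite bound, which is at most $e^{\eps R/2}$ for large $R$. For $j\geq1$ we take $\beta=\beta_0j^{-1/(n+1)}$ and get from (N1)
\begin{align*}
\|\Pi_jT_{R,s}\|_1\leq F_{R,s}(jvR)\exp\big(c_1Rj^{n/(n+1)}\big),\qquad c_1:=2\beta_0+c\beta_0^{-n}.
\end{align*}
By \eqref{eq:Fdecay}, $F_{R,s}(jvR)\leq\exp(-R(svj/2)^\gamma)$ as soon as $svj/2\geq u_0$. Since $\gamma>\frac n{n+1}$, the sum over $j$ converges, which proves a). If $s$ is so large that $sv/2\geq u_0$ and $(sv/2)^\gamma\geq c_1+1$, we obtain
\begin{align*}
\|T_{R,s}\|_1\leq e^{\eps R/2}+\sum_{j\geq1}e^{-Rj^\gamma}
\end{align*}
for large $R$, and b) follows.
\end{proof}

We say that two von Neumann algebras $\X,\Y$ are {\em $s$-separated} if $\alpha_t(\X)\subset\Y'$ for $|t|\leq s$. This relation is symmetric. By \eqref{eq:speed}, it holds for $\M_a$ and $\M_{a+s}'$, and for any two shells whose intervals have distance at least $s$.

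\begin{proposition}\label{prop:global}
\leavevmode
\begin{enumerate}
\item If $\X$ is contained in a double cone algebra and $\X,\Y$ are $s$-separated for some $s>0$, then $(\X,\Y)$ is normal.
\item For every $\eps>0$ there are $s,R_0>0$ such that for all integers $R\geq R_0$ and all $s$-separated $\X,\Y$ with $\X\subset\M_R$,
\begin{align}\label{eq:global}
\omh(z)\leq e^{\eps R}\sigma(z)^{1/4},\qquad z\in\X\vot\Y,\quad0\leq z\leq1.
\end{align}
In particular, $\delta_q(\X,\Y)\leq e^{\eps R-q/4}$.
\end{enumerate}
\end{proposition}
\begin{proof}
a) Choose an integer $R\geq r_0$ with $\X\subset\M_R$, and write $T_{R,s}=\sum_i\varphi_i(\,\cdot\,)\xi_i$ with unit vectors $\xi_i$ and $\nu:=\sum_i\|\varphi_i\|<\infty$. As $T_{R,s}$ is normal, we may replace the $\varphi_i$ by their normal parts without increasing $\nu$. Then $\varphi_i=\|\varphi_i\|\langle\zeta_i,\,\cdot\,\zeta_i'\rangle$ with unit vectors $\zeta_i,\zeta_i'$, because $\M_R$ is in standard form. Consider the normal functional
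\begin{align*}
\chi:=\sum_i\|\varphi_i\|\,\langle\zeta_i\ot\Om,\,\cdot\,(\zeta_i'\ot\xi_i)\rangle
\end{align*}
on $\X\vot\Y$. For selfadjoint $x\in\X$ and $y\in\Y$, equation \eqref{eq:correlation} reads $\om(xy)=2\Re\chi(x\ot y)$. Hence $\omh:=\chi+\chi^*$ is a normal extension of $x\ot y\mapsto\om(xy)$. It is positive by Kaplansky's density theorem.

b) By Lemma~\ref{lem:nuclear}~b), we can choose $s$ such that $\nu\leq e^{\eps R/3}$ for large $R$. Let $\varphi$ be the state $\nu^{-1}\sum_i\|\varphi_i\|\langle\zeta_i,\,\cdot\,\zeta_i\rangle$ on $\X$. For $0\leq z\leq1$ and $\la>0$, the Cauchy--Schwarz inequality gives
\begin{align*}
\omh(z)\leq2\sum_i\|\varphi_i\|\,\|z(\zeta_i\ot\Om)\|\leq2\nu\,(\varphi\ot\om)(z)^{1/2}\leq\nu^2\la\,(\varphi\ot\om)(z)+\frac1\la.
\end{align*}
Lemma~\ref{lem:smoothing}~b) turns this into $\omh(z)\leq2\nu^2\la^3\sigma(z)+10/\la$. With $\la=\sigma(z)^{-1/4}$, or $\la\to\infty$ if $\sigma(z)=0$, we get $\omh(z)\leq(2\nu^2+10)\sigma(z)^{1/4}$. This implies \eqref{eq:global} for large $R$. The last claim follows from \eqref{eq:test}.
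\end{proof}

\section{Inclusions and Relative Commutants}\label{sec:shells}

Propositions~\ref{prop:decoupling} and \ref{prop:global} show that
\begin{align*}
\eta(a,b):=\eta(\M_a,\M_b'),\qquad0<a<b,
\end{align*}
is small when $a$ is large and $b-a$ is a fixed fraction of $a$. Our aim in this section is a bound that depends only on $b-a$, for suitable arbitrarily large $a$.

\subsection{Compression into Shells}

If two parts of a system in a pure state are almost uncorrelated, then each of them is almost purified by the remainder. This principle is central to \cite{BH15}. In our setting, it is realized by a variant of the localizing maps of \cite{BDL86}.

\begin{lemma}\label{lem:compression}
Let $0<a'<a<b<b'$ and $\theta:=2\eta(a',a)^{1/2}+2\eta(b,b')^{1/2}$. There are normal unital completely positive maps $\Phi:\M_a\to\B[a',a]$ and $\Psi:\M_b'\to\B[b,b']$ such that, on $\M_a\vot\M_b'$,
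\begin{align}\label{eq:compression}
\|\omh-\omh\circ(\Phi\ot\Psi)\|\leq\theta,\qquad\|\sigma-\sigma\circ(\Phi\ot\Psi)\|\leq\theta.
\end{align}
In particular,
\begin{align}\label{eq:recursion}
\eta(a,b)\leq4\eta(a',a)^{1/2}+4\eta(b,b')^{1/2}+\eta(\B[a',a],\B[b,b']).
\end{align}
\end{lemma}
\begin{proof}
The vector $\Om\ot\Om$ is cyclic and separating for $\M_{a'}\vot\M_a'$. Let $\hat\Om$ represent the state $\omh$ of this algebra in the natural cone of $\Om\ot\Om$. Then $\|\hat\Om-\Om\ot\Om\|^2\leq\eta(a',a)$ \cite[Thm.~2.5.31]{BR87}. The formula
\begin{align*}
Vxy\Om:=(x\ot y)\hat\Om,\qquad x\in\M_{a'},\ y\in\M_a',
\end{align*}
defines an isometry $V:\Hil\to\Hil\ot\Hil$ with $Vxy=(x\ot y)V$. For $w\in\M_a$, the operator $\Phi(w):=V^*(1\ot w)V$ therefore commutes with $\M_{a'}$ and $\M_a'$, so it lies in $\B[a',a]$. Moreover, $\om(\Phi(w)y)=\langle\hat\Om,(1\ot wy)\hat\Om\rangle$ for $y\in\M_a'$. With $\pi$ as in \eqref{eq:pi}, it follows that
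\begin{align*}
\omh\big((\Phi\ot\id)(z)\big)=\langle\hat\Om,(1\ot\pi(z))\hat\Om\rangle,\qquad z\in\M_a\vot\M_b'.
\end{align*}
Replacing $\hat\Om$ by $\Om\ot\Om$ on the right gives $\omh(z)$. Hence $\|\omh-\omh\circ(\Phi\ot\id)\|\leq2\eta(a',a)^{1/2}$.

With the isometry $\tilde V$ constructed in the same way from $\M_b\vot\M_{b'}'$, we set $\Psi(y):=\tilde V^*(y\ot1)\tilde V$ for $y\in\M_b'$, and obtain $\|\omh-\omh\circ(\id\ot\Psi)\|\leq2\eta(b,b')^{1/2}$. These two bounds imply the first inequality in \eqref{eq:compression}, and their restrictions to the two tensor factors imply the second. The triangle inequality then gives \eqref{eq:recursion}.
\end{proof}

\subsection{Exceptional Shells}

The last term in \eqref{eq:recursion} is not controlled by the nuclearity of small double cones, because a thin shell of large radius need not be generated by their algebras. However, strong correlations in many different shells would add up to a violation of \eqref{eq:global}.

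To make this precise, we fix the constants
\begin{align}\label{eq:constants}
\kappa:=\frac\mu{150},\qquad\eps:=\frac\kappa{40},\qquad d_0:=\max\Big\{2s,\,2\tau_0,\,\frac3\kappa\Big\},
\end{align}
where $s$ and $R_0$ are determined from $\eps$ by Proposition~\ref{prop:global}~b). We call a pair of numbers $(b,\ell)$ with $d_0\leq\ell<b$ {\em exceptional} if
\begin{align}
\delta_{12\kappa\ell}\big(\B[b-\ell,b],\,\B[b+s,b+\ell]\big)>e^{-\kappa\ell}.
\end{align}

\begin{proposition}\label{prop:goodradius}
For every integer $R\geq R_0$, there exists $r\in[R/3,2R/3]$ such that no pair $(b,\ell)$ with $d_0\leq\ell\leq R/10$ and $|b-r|\leq\ell$ is exceptional.
\end{proposition}
\begin{proof}
Suppose not. Then $[R/3,2R/3]$ is covered by the interiors of intervals $[b-2\ell,b+2\ell]\subset(0,R)$ with $(b,\ell)$ exceptional. By compactness and Vitali's covering lemma, there are finitely many exceptional pairs $(b_j,\ell_j)$ whose intervals are disjoint and, when enlarged by a factor of three, cover $[R/3,2R/3]$. Thus
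\begin{align}\label{eq:vitali}
\sum_j\ell_j\geq\frac R{36}.
\end{align}
Let $\X_j:=\B[b_j-\ell_j,b_j]$ and $\Y_j:=\B[b_j+s,b_j+\ell_j]$. By \eqref{eq:test}, there are projections $p_j\in\X_j\vot\Y_j$ with
\begin{align*}
\omh(p_j)\geq e^{-\kappa\ell_j}\geq3e^{-\mu\ell_j},\qquad\sigma(p_j)\leq e^{-12\kappa\ell_j}.
\end{align*}
The algebras $\X:=\bigvee_j\X_j\subset\M_R$ and $\Y:=\bigvee_j\Y_j$ are $s$-separated. The $p_j$ commute, so $p:=\prod_jp_j$ is a projection in $\X\vot\Y$.

We apply Proposition~\ref{prop:products} twice, with $\tau_j=\ell_j$. The projections $\pi(p_j)$ lie in $\B[b_j-\ell_j,b_j+\ell_j]$, so part b) gives
\begin{align*}
\omh(p)=\om\Big(\prod_j\pi(p_j)\Big)\geq\prod_j\tfrac23e^{-\kappa\ell_j}.
\end{align*}
The projections $p_j$ themselves lie in the corresponding shells of the family $\M_r\vot\M_r$, so part a) gives
\begin{align*}
\sigma(p)\leq\prod_j\big(e^{-12\kappa\ell_j}+2e^{-\mu\ell_j}\big)\leq\prod_j3e^{-12\kappa\ell_j}.
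\end{align*}
Inserting both bounds into \eqref{eq:global}, we find
\begin{align*}
\prod_j\tfrac23\,3^{-1/4}e^{2\kappa\ell_j}\leq e^{\eps R}.
\end{align*}
Since $\kappa\ell_j\geq3$, each factor on the left is at least $e^{\kappa\ell_j}$. Hence $\sum_j\ell_j\leq\eps R/\kappa=R/40$, in contradiction to \eqref{eq:vitali}.
\end{proof}

\subsection{Induction over Scales}

Near the radius just found, we can iterate \eqref{eq:recursion}. The loss caused by the square roots is compensated by taking the two outer collars four times as wide as the middle one.

\begin{proposition}\label{prop:induction}
Let $R$ and $r$ be as in Proposition~\ref{prop:goodradius}. Then
\begin{align}
\eta(a,a+d)\leq e^{-2\kappa d}\qquad\text{for }\ d_0\leq d\leq R/15,\quad|a-r|\leq2d.
\end{align}
\end{proposition}
\begin{proof}
The conditions imply $R/5\leq a\leq4R/5$. We argue by induction on the integer $j\geq0$ with $R/60<4^jd\leq R/15$. In both steps, we use Proposition~\ref{prop:decoupling} with $q=72\kappa d$ and $\tau=d/2$. As $\mu\tau=75\kappa d$, it says that
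\begin{align}\label{eq:implication}
\delta_q(\X,\Y)\leq e^{-6\kappa d}\quad\Longrightarrow\quad\eta(\X,\Y_0)\leq5e^{-3\kappa d},
\end{align}
provided $\alpha_t(\Y_0)\subset\Y$ for $|t|\leq d/2$. For the algebras chosen below, this condition follows from \eqref{eq:speed} and $d\geq2s$.

Let $j=0$, and take $\X=\M_a$, $\Y=\M_{a+s}'$, $\Y_0=\M_{a+d}'$. Since $\eps R\leq60\eps d\leq2\kappa d$, Proposition~\ref{prop:global}~b) gives $\delta_q(\X,\Y)\leq e^{-16\kappa d}$. Hence $\eta(a,a+d)\leq5e^{-3\kappa d}\leq e^{-2\kappa d}$.

Let $j\geq1$, so that $d\leq R/60$, and take
\begin{align*}
\X=\B[a-6d,a],\qquad\Y=\B[a+s,a+6d],\qquad\Y_0=\B[a+d,a+5d].
\end{align*}
By the choice of $r$, the pair $(a,6d)$ is not exceptional, which is the hypothesis of \eqref{eq:implication}. Therefore
\begin{align*}
\eta\big(\B[a-4d,a],\B[a+d,a+5d]\big)\leq5e^{-3\kappa d}.
\end{align*}
The points $a-4d$ and $a+d$ have distance less than $8d$ from $r$. So the induction hypothesis, applied to the width $4d$, bounds both $\eta(a-4d,a)$ and $\eta(a+d,a+5d)$ by $e^{-8\kappa d}$. Now \eqref{eq:recursion} and $\kappa d\geq3$ yield
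\[
\eta(a,a+d)\leq8e^{-4\kappa d}+5e^{-3\kappa d}\leq e^{-2\kappa d}.\qedhere
\]
\end{proof}

\section{Inclusions of Wedge Algebras}\label{sec:wedges}

\subsection{The Split Property}

The constants $s,\kappa,d_0$ do not depend on $R$. We can therefore move the left corner of a large double cone to the origin and let its size tend to infinity. In the following theorem, the mutual information of a normal pair is Araki's relative entropy $S(\omh\|\om\ot\om)$.

\begin{theorem}\label{thm:main}
Consider an extensively nuclear massive net on two-dimensional Minkowski space. There are constants $s,\kappa,d_0,C>0$ with the following properties.
\begin{enumerate}
\item For every $d\geq s$, the inclusion $\CR(d)\subset\CR(0)$ is split.
\item On $\CR(d)\vot\CR(0)'$, one has
\begin{align*}
\|\omh-\om\ot\om\|\leq e^{-2\kappa d}\quad(d\geq d_0),\qquad S(\omh\|\om\ot\om)\leq Ce^{-\kappa d}\quad(d\geq s).
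\end{align*}
\item If the net is Haag dual, then $\CR(d)\subset\CR(0)$ is split for every $d>0$.
\end{enumerate}
\end{theorem}

Our assumptions are invariant under spatial reflection, so the same statements hold for left wedges. Since $W_R+x\subset W_R+(0,x_1-|x_0|)$, part c) covers all inclusions of wedges $W_R+x\subset W_R$ with $x\in W_R$.

We first recall why it is sufficient to prove normality.

\begin{lemma}\label{lem:normalsplit}
If $(\CR(d),\CR(0)')$ is a normal pair, then $\CR(d)\subset\CR(0)$ is split.
\end{lemma}
\begin{proof}
The algebra $\CR(d)\vot\CR(0)'$ is a type III factor, so all its normal representations on separable Hilbert spaces are unitarily equivalent. Hence there is a unitary $W:\Hil\to\Hil\ot\Hil$ with $W\pi(z)W^*=z$. The type I factor $W^*(B(\Hil)\ot1)W$ contains $\CR(d)$ and commutes with $\CR(0)'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~a)]
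We use the constants \eqref{eq:constants}. Fix $d\geq d_0$, let $R\geq\max\{R_0,20d\}$ be an integer, and let $r$ be as in Proposition~\ref{prop:goodradius}. We apply Lemma~\ref{lem:compression} to the radii
\begin{align*}
r-d<r<r+s<r+s+d.
\end{align*}
By Proposition~\ref{prop:induction}, $\theta\leq4e^{-\kappa d}$. The pair $(r,2d)$ is not exceptional, and $\Phi\ot\Psi$ takes values in $\B[r-2d,r]\vot\B[r+s,r+2d]$. So for $z\in\M_r\vot\M_{r+s}'$ with $0\leq z\leq1$,
\begin{align*}
\omh(z)\leq\omh\big((\Phi\ot\Psi)(z)\big)+4e^{-\kappa d}\leq e^{24\kappa d}\big((\om\circ\Phi)\ot(\om\circ\Psi)\big)(z)+5e^{-\kappa d}.
\end{align*}
Lemma~\ref{lem:smoothing}~b) with $\la=e^{\kappa d}$ gives
\begin{align}\label{eq:uniform}
\omh(z)\leq2e^{26\kappa d}\sigma(z)+18e^{-\kappa d}.
\end{align}

Both sides of \eqref{eq:uniform} are translation invariant. The spatial translation by $r+s$ maps $\M_r$ onto $\A(O(s,2r+s))$, and $\M_{r+s}'$ onto $\A(O(0,2r+2s))'\supset\CR(0)'$. As $r\geq R/3$ and $R$ is arbitrarily large, \eqref{eq:uniform} holds for all $d\geq d_0$ and all positive contractions $z$ in
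\begin{align*}
\mathcal C:=\bigcup_{b>s}\A(O(s,b))\vot\CR(0)'.
\end{align*}
If $0<\sigma(z)\leq e^{-27\kappa d_0}$, we choose $d$ with $e^{-27\kappa d}=\sigma(z)$. If $\sigma(z)=0$, we let $d\to\infty$, and in the remaining case we use $\omh(z)\leq1$. The result is
\begin{align}\label{eq:holder}
\omh(z)\leq C_0\,\sigma(z)^{1/27},\qquad0\leq z\leq1,\qquad C_0:=\max\{20,e^{\kappa d_0}\}.
\end{align}

For $z$ in the unit ball of $\mathcal C$, it follows that $|\omh(z)|^2\leq\omh(z^*z)\leq C_0\|z(\Om\ot\Om)\|^{2/27}$. Thus $\omh$ is uniformly strongly continuous on bounded subsets of the strongly dense $*$-subalgebra $\mathcal C\subset\CR(s)\vot\CR(0)'$. By Kaplansky's theorem, it extends to a normal state, which still satisfies \eqref{eq:holder} and takes the value $\om(xy)$ on $x\ot y$. By Lemma~\ref{lem:normalsplit}, $\CR(s)\subset\CR(0)$ is split, and hence so is $\CR(d)\subset\CR(0)$ for $d\geq s$.
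\end{proof}

For part b), we use that the wedge algebras are hyperfinite. Indeed, (N1) implies the split property for double cones \cite{BDF87}. By continuity of the translations, $\CR(a)$ is generated by the algebras $\A(O(a+\frac1k,a+k))$, $k\geq2$, and hence by an increasing sequence of type I factors. The same then holds for its commutant, which is antiisomorphic to it.

\begin{proof}[Proof of Theorem~\ref{thm:main}~b)]
For $d\geq d_0$, Proposition~\ref{prop:induction} gives $\eta(r,r+d)\leq e^{-2\kappa d}$ for arbitrarily large $r$. Translating by $r+d$ and using Kaplansky's theorem as above, we obtain the first bound.

For states on a finite-dimensional algebra, Frenkel's formula \cite{Fre23}, in the form given in \cite{HT24}, reads
\begin{align*}
S(\rho_1\|\rho_2)=\int_0^\infty\Big(\|(\rho_1-e^q\rho_2)_+\|+e^{-q}\|(\rho_2-e^q\rho_1)_+\|\Big)\,dq.
\end{align*}
We apply it to the restrictions of $\omh$ and $\sigma$ to an increasing sequence of finite-dimensional algebras generating $\CR(d)\vot\CR(0)'$. Relative entropies converge along such a sequence \cite[Ch.~5]{OP93}. Writing $\delta_q=\delta_q(\CR(d),\CR(0)')$, we find
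\begin{align*}
S(\omh\|\sigma)\leq\delta_0+\int_0^\infty\delta_q\,dq.
\end{align*}
For $d\geq s$, we have $\delta_q\leq C_0e^{-q/27}$ by \eqref{eq:test} and \eqref{eq:holder}, and also $\delta_q\leq\delta_0\leq1$. Taking the geometric mean of these bounds yields $S(\omh\|\sigma)\leq(1+54C_0^{1/2})\,\delta_0^{1/2}$. The second claim now follows from the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~c)]
By part a), there is a type I factor $\G$ with $\CR(s)\subset\G\subset\CR(0)$. Locality and Haag duality give
\begin{align*}
\N:=\G'\cap\CR(0)\subset\CR(s)'\cap\CL(0)'=\A(O(0,s)).
\end{align*}
Let $d>0$. The algebras $\A(O(0,s))$ and $\CR(-d)'$ are $d$-separated, so they form a normal pair by Proposition~\ref{prop:global}~a). Hence multiplication defines a normal representation $\pi$ of $\N\vot\CR(-d)'$, and its range lies in $\G'$.

Because $\G$ is a type I factor, multiplication identifies $\G\vot\G'$ with $B(\Hil)$, and $\G\vot\N$ with $\CR(0)$. Under these identifications, $\id\ot\pi$ is a normal representation of $\CR(0)\vot\CR(-d)'$ on $\Hil$ that maps $x\ot y$ to $xy$. So $(\CR(0),\CR(-d)')$ is normal, and the claim follows from translation covariance and Lemma~\ref{lem:normalsplit}.
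\end{proof}

\subsection{Superselection Sectors and Local Algebras}

The following three properties are known consequences of Haag duality and the split property for wedges; see \cite{Mug98} for a) and b), and \cite{BL04,Lec08} for c). By Theorem~\ref{thm:main}~c), the split property for wedges no longer has to be assumed.

\begin{corollary}
Consider a Haag dual, extensively nuclear massive net.
\begin{enumerate}
\item Every DHR representation is a direct sum of copies of the vacuum representation. Here a representation of the quasilocal algebra is called DHR if it is unitarily equivalent to the vacuum representation on the causal complement of each double cone.
\item The net is strongly additive: $\A(O(a,b))\vee\A(O(b,c))=\A(O(a,c))$ for $a<b<c$.
\item Every algebra $\A(O(a,b))$ is a hyperfinite factor of type III${}_1$.
\end{enumerate}
\end{corollary}

We close with some comments on the hypotheses.

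\begin{remark}
\leavevmode
\begin{enumerate}
\item The free field of mass $m>0$ is extensively nuclear. The second quantization estimate of \cite{BW86} bounds $\log\|\Theta_{\beta,r}\|_1$ by a multiple of $(1-e^{-\beta m})^{-1}\sum_\pm\|e^{-\beta h}E_\pm\|_1$, where $h$ is the one-particle Hamiltonian and $E_\pm$ projects onto the closure of $h^{\pm1/2}C_c^\infty(-r,r)$. If $\chi=1$ on $(-r,r)$, then $E_\pm=h^{\pm1/2}\chi h^{\mp1/2}E_\pm$. Taking for $\chi$ a sum of $O(r)$ translates of a fixed test function gives (N1), and $h\geq m$ then gives (N2).

\item The linear dependence on $r$ in Definition~\ref{def:nuclear} cannot be replaced by a quadratic one. Restricting the free massive field in three dimensions to a timelike plane produces a massive net whose nuclearity bounds are exponential in $r^2$. Let $K\subset H$ be the one-particle standard subspaces of an inclusion of wedges. The non-zero operator $\Delta_H^{1/4}E_K$ commutes with the spectral projections of the mass operator, which has continuous spectrum, so it is not compact. But the split property implies compactness of $x\mapsto\Delta^{1/4}x\Om$ on the smaller algebra \cite{BDL90}, and hence, by evaluation on Weyl operators, of $\Delta_H^{1/4}E_K$. So no inclusion of wedge algebras is split in this model.

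\item We do not know whether (N2) follows from (N1) and the mass gap, or whether Haag duality can be omitted from Theorem~\ref{thm:main}~c).
\end{enumerate}
\end{remark}

\end{document}
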